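# A short proof of the Sobolev trace theorem for planar rectifiable curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tyulenev described the traces of $W^1_p(\mathbb R^2)$, $1<p<\infty$, on an arbitrary simple rectifiable curve in terms of explicit Frostman-type measures. His proof rests on the general trace theorem for thick sets. We give a direct proof that uses only textbook real analysis. It yields the same criterion, with the same measures and the same extension operator, for every value $\lambda\in(0,1)$ of the porosity parameter.

## 1. The theorem

On $\mathbb R^2$ we use the norm $|x|=\max(|x_1|,|x_2|)$. We write $Q(x,r)=\{y:|y-x|\le r\}$ and $Q_k(x)=Q(x,2^{-k})$. For gradients, $|\nabla u|=|\partial_1u|+|\partial_2u|$. Dyadic intervals and squares are half-open. An *$i$-line* is a line parallel to the $i$-th coordinate axis.

Let $\Gamma\subset[0,1)^2$ be a simple rectifiable curve of positive length, and put $\delta(y)=\operatorname{dist}(y,\Gamma)$. Let $\gamma:[a,b]\to\Gamma$ be an admissible parametrization: it is bijective and absolutely continuous, and $\dot\gamma\ne0$ almost everywhere. The following objects are those of [T1].

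**The measures.** Let $x\in\Gamma$, $i\in\{1,2\}$ and $l\ge0$. The $i$-line through $x$ cuts the dyadic square of side $2^{-l}$ containing $x$ in a segment. Let $n^i_l(x)\in\{1,2\}$ be the number of dyadic halves of this segment that meet $\Gamma$. For $k\ge 0$ put
$$
w^i_k=\prod_{l\ge k}\frac1{n^i_l},\qquad
\mu_k=\gamma_\#\Big(\max\big\{w^1_k(\gamma)\,|\dot\gamma_2|,\ w^2_k(\gamma)\,|\dot\gamma_1|\big\}\,dt\Big).
$$
The weights are Borel, because the projections of $\Gamma\cap D$ are $\sigma$-compact for every dyadic square $D$. In [T1], $w_k^i$ is set to $0$ on the $i$-lines that meet $\Gamma$ in an infinite set. By (1) below, this does not change $\mu_k$. We put
$$
\kappa=\inf\{2^k\mu_k(Q_k(x)):x\in\Gamma,\ k\ge0\},
$$
and we shall see that $\kappa\ge\frac14\operatorname{diam}\Gamma$.

**The functional.** Fix $1<p<\infty$ and $0<\lambda<1$. For $f\in L_p(\mu_0)$ and $x\in\Gamma$ define
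$$
f^\sharp_k(x)=\max_{0\le j\le k}\ \inf_{c\in\mathbb R}\ \frac{2^j}{\mu_j(Q_j(x))}\int_{Q_j(x)}|f-c|\,d\mu_j ,
$$
$$
\Gamma_k(\lambda)=\{x\in\Gamma:\ \delta(y)>\lambda2^{-k}\text{ for some }y\in Q_k(x)\},
$$
$$
N(f)=\|f\|_{L_p(\mu_0)}+\Big(\sum_{k\ge1}2^{-k}\int_{\Gamma_k(\lambda)}(f_k^\sharp)^p\,d\mu_k\Big)^{1/p}.
$$
This is the functional $\mathcal{BN}_{\{\mu_k\},p,\lambda}[f]$ of [T1]. If $f\notin L_p(\mu_0)$, we set $N(f)=\infty$.

**The extension operator.** Let $\{Q(x_\alpha,r_\alpha)\}$ be a Whitney decomposition of $\mathbb R^2\setminus\Gamma$. Let $\{\varphi_\alpha\}$ be the associated smooth, nonnegative, locally finite partition of unity. Choose a point $\tilde x_\alpha\in\Gamma$ nearest to $x_\alpha$, and put $\tilde Q_\alpha=Q(\tilde x_\alpha,r_\alpha)$ and $k_\alpha=\lfloor\log_2(1/r_\alpha)\rfloor$. Define
$$
Ef=\sum_{\alpha:\ 2r_\alpha\le1}f_\alpha\varphi_\alpha,\qquad
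f_\alpha=\frac1{\mu_{k_\alpha}(\tilde Q_\alpha)}\int_{\tilde Q_\alpha}f\,d\mu_{k_\alpha}.
$$
We need only the following standard properties [St, Ch. VI]. There is an absolute constant $A\ge1$ such that, whenever $y\in\operatorname{supp}\varphi_\alpha$,
$$
\frac{\delta(y)}A\le r_\alpha\le A\delta(y),\qquad
\tilde Q_\alpha\subset Q(y,A\delta(y)),\qquad
\sum_\beta|\nabla\varphi_\beta(y)|\le\frac A{\delta(y)}. \tag{W}
$$

**The trace.** Every $F\in W^1_p=W^1_p(\mathbb R^2)$ has a representative for which $\mathcal H^1$-almost every point is a Lebesgue point [AH, §§5.1, 6.2]. Its restriction to $\Gamma$, modulo $\mathcal H^1$-null sets, is $\operatorname{Tr}F$. The space $W^1_p|_\Gamma$ of all traces carries the quotient norm.

**Theorem.** *Let $1<p<\infty$ and $0<\lambda<1$. There is a constant $C=C(p,\lambda,\kappa)$ with the following properties.*

*(i) $N(\operatorname{Tr}F)\le C\|F\|_{W^1_p}$ for every $F\in W^1_p$.*

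*(ii) If $N(f)<\infty$, then $Ef\in W^1_p$, $\operatorname{Tr}Ef=f$ and $\|Ef\|_{W^1_p}\le CN(f)$.*

*Consequently, $f\in W^1_p|_\Gamma$ if and only if $N(f)<\infty$. In that case*
$$
C^{-1}N(f)\le\|f\|_{W^1_p|_\Gamma}\le CN(f).
$$
*The operator $E:W^1_p|_\Gamma\to W^1_p$ is a bounded linear right inverse of $\operatorname{Tr}$.*

## 2. Earlier work and what is new

Traces on Lipschitz graphs were described by Gagliardo [Ga], and traces on Ahlfors regular sets by Jonsson and Wallin [JW]. Shvartsman [Sh] treated all closed subsets of $\mathbb R^n$ for $p>n$. A rectifiable curve need not be Ahlfors regular.

For $0<\lambda\le\lambda_0(\Gamma)$, the theorem above is the main result of Tyulenev [T1, Theorem 4.2]. His proof has three parts.

1. It invokes the trace theorem for $d$-thick sets, the main result of the 52-page paper of Vodop'yanov and Tyulenev [VT]. That criterion includes an additional Lebesgue-point condition on $f$.
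2. It shows that $\{\mu_k\}$ is a $1$-regular sequence of measures, so that [VT] applies [T1, Theorem 3.1].
3. It removes the additional condition. This takes a quasi-porosity lemma, an estimate for the densities $d\mu_k/d\mu_0$, and a differentiation theorem for sequences of measures [T1, Lemmas 2.1 and 4.1, Theorem 4.1].

The later 80-page paper [T2] extends the general theory to metric measure spaces, using a different extension operator. It dispenses with the Lebesgue-point condition for "strongly regular" sequences of measures. Chikalov [Ch] uses such sequences for Besov and Lizorkin–Triebel spaces of smoothness less than one. These works cover far more sets than curves, and we do not reprove them.

**What is new** is a direct proof that uses no result of these papers. Parts 1 and 3 are replaced by two applications of Fubini's theorem and three observations.

- The local trace inequality for $\mu_k$ is the fundamental theorem of calculus on horizontal and vertical lines.
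- Every $\mu_k$ is dominated by a fixed multiple of arc length. Hence, for bounded $f$, the extension tends to $f(x)$ along every line transversal to the tangent at almost every $x\in\Gamma$. This one fact both glues $Ef$ across $\Gamma$ and identifies its trace.
- Bounded functions are dense for the norm $N$, by truncation.

The proof also removes the threshold $\lambda_0(\Gamma)$. The range $0<\lambda<1$ is the whole meaningful range, since $\Gamma_k(1)=\varnothing$.

The measures, and the idea of estimating them by slicing, are Tyulenev's. Parts (a), (c) and (d) of our Lemma reprove his Theorem 3.1 by that idea. Bounding a sharp maximal function by the maximal function of the gradient goes back to Calderón [Ca]. The pointwise estimate for a Whitney extension is standard [St, JW], and the use of porous points comes from [VT].

**Classical tools.** Besides mollification and Lebesgue's differentiation theorem on the line, we use four facts; see [Le, St].

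- *The one-dimensional area formula.* If $\phi$ is absolutely continuous and $g\ge0$ is Borel, then $\int g|\phi'|\,dt=\int\sum_{t\in\phi^{-1}(\xi)}g(t)\,d\xi$. Also, $\mathcal H^1$ on a simple rectifiable curve is arc length.
- *The Poincaré inequality.* If $R$ is a square of side $s$ and $u_R$ is the mean of $u$ on $R$, then $\int_R|u-u_R|\le Cs\int_R|\nabla u|$.
- *The maximal theorem.* The uncentred Hardy–Littlewood maximal operator $M$ over squares is bounded on $L_p$.
- *Absolute continuity on lines.* If $F\in L_p$ is absolutely continuous on almost every $1$-line and $2$-line, and its partial derivatives lie in $L_p$, then $F\in W^1_p$.

Below, $X\lesssim Y$ means $X\le CY$ with $C$ depending only on $p,\lambda,\kappa$. Integrals with no measure indicated are taken with respect to Lebesgue measure.

## 3. Slicing

Put $\sigma^1=\gamma_\#(|\dot\gamma_2|\,dt)$, $\sigma^2=\gamma_\#(|\dot\gamma_1|\,dt)$ and $\sigma=\sigma^1+\sigma^2$. Then $\sigma$ is finite and comparable to $\mathcal H^1|_\Gamma$. By the area formula, for Borel $g\ge0$,
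$$
\int g\,d\sigma^i=\int\sum_{x\in\ell\cap\Gamma}g(x)\,d\ell, \tag{1}
$$
where $d\ell$ is Lebesgue measure on the set of $i$-lines. In particular, almost every $i$-line meets $\Gamma$ in a finite set, and $\sigma^i$-almost every point lies on such a line. Also, almost every $i$-line misses any given $\sigma^i$-null set. By the definition of $\mu_k$,
$$
w_k^i\sigma^i\le\mu_k\le w_k^1\sigma^1+w_k^2\sigma^2\qquad(i=1,2). \tag{2}
$$

If $s$ is a power of $2$, let $R(x,s)$ be the union of the dyadic square of side $s$ containing $x$ and its eight neighbours. Thus $Q(x,s)\subset R(x,s)\subset Q(x,2s)$.

**Lemma.** *Let $k\ge0$.*

*(a) We have $\mu_k\le\mu_{k+1}\le2\mu_k$ and $\mu_k\le\sigma$. The measures $\mu_k$ and $\mathcal H^1|_\Gamma$ have the same null sets.*

*(b) If $D$ is a dyadic square of side $s\le2^{-k}$ and $u\in C^1(\mathbb R^2)$, then*
$$
\int_D|u|\,d\mu_k\le\frac2s\int_D|u|+\int_D|\nabla u|.
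$$

*(c) We have $\mu_k(Q(x,r))\le36r$ for $x\in\mathbb R^2$ and $0<r\le2^{-k}$.*

*(d) We have $\kappa\ge\frac14\operatorname{diam}\Gamma$. Moreover, $\mu_k(Q(x,\theta2^{-k}))\ge\frac14\kappa\theta^22^{-k}$ for $x\in\Gamma$ and $0<\theta\le1$.*

*Proof.* (a) We have $w^i_k\le1$ and $w^i_{k+1}=n^i_kw^i_k$, which gives the inequalities. On an $i$-line that meets $\Gamma$ in a finite set, $n^i_l=1$ for all large $l$. So $w^i_k>0$ holds $\sigma^i$-almost everywhere, and (2) gives $\sigma\ll\mu_k$.

(b) Let $\ell$ be an $i$-line with $\ell\cap\Gamma$ finite, and let $D$ be a dyadic square of side $2^{-k}$ that meets $\ell\cap\Gamma$. Then
$$
\sum_{x\in\ell\cap\Gamma\cap D}w^i_k(x)=1. \tag{3}
$$
Indeed, for large $k$ the sum has a single term, equal to $1$. The identity $w^i_k=w^i_{k+1}/n^i_k$ then gives (3) by downward induction on $k$.

For any dyadic square $D$ of side $s\le 2^{-k}$, the sum in (3) is therefore at most $1$. By (1) and the fundamental theorem of calculus,
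$$
\int_D|u|\,w^i_k\,d\sigma^i\le\int_{\{\ell:\ \ell\cap D\ne\varnothing\}}\sup_{\ell\cap D}|u|\;d\ell\le\frac1s\int_D|u|+\int_D|\partial_iu|.
$$
Add these inequalities for $i=1,2$ and use (2).

(c) Let $s$ be the power of $2$ with $r\le s<2r$. Apply (b) with $u=1$ to the nine squares of $R(x,s)$.

(d) Let $x\in\Gamma$, $s=2^{-k-1}$ and $\Delta=\operatorname{diam}\Gamma<1$. Some point of $\Gamma$ is at distance at least $\Delta/2\ge s\Delta$ from $x$. Follow $\Gamma$ from $x$ towards that point until the distance from $x$ first equals $s\Delta$. This subarc lies in $R(x,s)\subset Q_k(x)$. For some $i$, the $i$-lines meeting it have measure at least $s\Delta$. So (a) and (1)–(3) give
$$
\mu_k(Q_k(x))\ge\tfrac12\mu_{k+1}(R(x,s))\ge\tfrac12s\Delta=\tfrac14\Delta\,2^{-k}.
$$
For the second claim, choose $j\ge0$ with $\theta/2<2^{-j}\le\theta$. By (a),
$$
\mu_k(Q(x,\theta2^{-k}))\ge2^{-j}\mu_{k+j}(Q_{k+j}(x))\ge\kappa\,4^{-j}2^{-k}.\qquad\square
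$$

## 4. Proof of (i)

Let $F\in W^1_p$ and $f=\operatorname{Tr}F$. For $j\ge0$ and $R=R(x,2^{-j})$ we claim that
$$
\|f\|_{L_p(\mu_0)}\lesssim\|F\|_{W^1_p},\qquad
\int_R|f-F_R|\,d\mu_j\lesssim\int_R|\nabla F|. \tag{4}
$$
Suppose first that $F$ is smooth. The first bound follows from Lemma (b), with $D=[0,1)^2$ and $u=|F|^p$, and Hölder's inequality. The second follows from Lemma (b), with $u=F-F_R$ on the nine squares of $R$, and the Poincaré inequality. In general, the mollifications of $F$ converge to $F$ in $W^1_p$. They also converge to $f$ at the Lebesgue points on $\Gamma$, hence $\mu_j$-almost everywhere. Fatou's lemma gives (4).

Let $G=M|\nabla F|$ and $k\ge1$. Since $\mu_j(Q_j(x))\ge\kappa2^{-j}$, (4) gives, for $x\in\Gamma$,
$$
f^\sharp_k(x)\lesssim\max_{0\le j\le k}4^j\int_{Q_{j-1}(x)}|\nabla F|\lesssim G(z)\qquad\text{for all }z\in Q_{k-1}(x). \tag{5}
$$

Now let $x\in\Gamma_k(\lambda)$, and choose $y\in Q_k(x)$ with $\delta(y)>\lambda2^{-k}$. The square $Q(y,\lambda2^{-k-1})$ has area $\lambda^24^{-k}$. It lies in $Q_{k-1}(x)$ and in the layer
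$$
U_k=\{z:\ \lambda2^{-k-1}<\delta(z)\le2^{1-k}\}.
$$
Averaging the $p$-th power of (5) over this square, we get
$$
f^\sharp_k(x)^p\lesssim4^k\int_{U_k\cap Q_{k-1}(x)}G^p .
$$
By Lemma (a) and (c), $\mu_k(Q_{k-1}(z))\lesssim2^{-k}$ for every $z$. Integrating in $x$ and using Fubini's theorem, we obtain
$$
2^{-k}\int_{\Gamma_k(\lambda)}(f^\sharp_k)^p\,d\mu_k\lesssim\int_{U_k}G^p .
$$
Each point lies in at most $3+\log_2(1/\lambda)$ of the layers $U_k$. Summing over $k$ and applying the maximal theorem proves (i). $\square$

## 5. Proof of (ii)

Let $N(f)<\infty$. By Lemma (a) we may take $f$ to be Borel. The function $F=Ef$ is smooth off $\Gamma$. By (W) it vanishes where $\delta>A$, so it is supported in a square of fixed size.

### Step 1. The gradient off the curve

We show that
$$
\|\nabla F\|_{L_p(\mathbb R^2\setminus\Gamma)}\lesssim N(f). \tag{6}
$$
Let $m$ be the least integer with $2^m\ge2A+3$.

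Suppose first that $\delta(y)\ge2^{-m}$. Every term of $Ef$ with $y\in\operatorname{supp}\varphi_\alpha$ has $k_\alpha\lesssim1$, so the Lemma gives $|f_\alpha|\lesssim\|f\|_{L_p(\mu_0)}$. Hence $|\nabla F(y)|\lesssim\|f\|_{L_p(\mu_0)}$. This proves the required bound on $\{\delta\ge2^{-m}\}$.

The rest of $\mathbb R^2\setminus\Gamma$ is the union of the layers $L_k=\{2^{-k}\le\delta<2^{1-k}\}$ with $k>m$. Fix $y\in L_k$. By (W), every $\alpha$ with $y\in\operatorname{supp}\varphi_\alpha$ satisfies $2r_\alpha\le1$ and $|k_\alpha-k|\lesssim1$. For these $\alpha$, the Lemma gives $\mu_{k_\alpha}\lesssim\mu_k$ and $\mu_{k_\alpha}(\tilde Q_\alpha)\gtrsim2^{-k}$. For any $c\in\mathbb R$ we have $F-c=\sum_\alpha(f_\alpha-c)\varphi_\alpha$ near $y$. So (W) yields
$$
|F(y)-c|+2^{-k}|\nabla F(y)|\lesssim2^k\int_{Q(y,A\delta(y))}|f-c|\,d\mu_k . \tag{7}
$$

Let $\tilde y\in\Gamma$ be a point nearest to $y$, and put
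$$
B=\Gamma\cap Q\big(\tilde y,\tfrac{1-\lambda}2\,2^{-k}\big).
$$
By Lemma (d), $\mu_k(B)\gtrsim2^{-k}$. Moreover, $B\subset\Gamma_k(\lambda)$. To see this, let $y'$ be the point of the segment $[\tilde y,y]$ at distance $\frac{1+\lambda}22^{-k}$ from $\tilde y$. Then $y'\in Q_k(x)$ for every $x\in B$, and
$$
\delta(y')\ge\delta(y)-|y-y'|=\tfrac{1+\lambda}2\,2^{-k}>\lambda2^{-k}.
$$

For $x\in B$ we have $|x-y|\le3\cdot2^{-k}$, and hence $Q(y,A\delta(y))\subset Q_{k-m}(x)$. By (7) and Lemma (a), (c),
$$
|\nabla F(y)|\lesssim4^k\inf_c\int_{Q_{k-m}(x)}|f-c|\,d\mu_{k-m}\lesssim f^\sharp_k(x).
$$
Averaging the $p$-th power over $x\in B$ gives
$$
|\nabla F(y)|^p\lesssim2^k\int_{\Gamma_k(\lambda)\cap Q(y,\,3\cdot2^{-k})}(f^\sharp_k)^p\,d\mu_k .
$$
Integrating in $y$ and using Fubini's theorem, we obtain
$$
\int_{L_k}|\nabla F|^p\lesssim2^{-k}\int_{\Gamma_k(\lambda)}(f^\sharp_k)^p\,d\mu_k .
$$
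Summing over $k>m$ proves (6).

### Step 2. Crossing the curve when $f$ is bounded

Suppose that $f$ is bounded. Since $\Gamma$ has zero area, we may redefine $F=f$ on $\Gamma$. Then $|F|\le\sup|f|$.

Put $v=|\dot\gamma_1|+|\dot\gamma_2|$, so that $\sigma=\gamma_\#(v\,dt)$. Call $t\in(a,b)$ *good* if $\dot\gamma(t)$ exists and is nonzero, and $t$ is a Lebesgue point of both $v$ and $f\circ\gamma$. Almost every $t$ is good. We claim that if $t$ is good and $x=\gamma(t)$, then
$$
\lim_{h\to0}F(x+hz)=f(x)\qquad\text{for every }z\in\mathbb R^2\setminus\mathbb R\dot\gamma(t). \tag{8}
$$

There is $\varepsilon>0$ such that $|\gamma(\tau)-x|\ge\varepsilon|\tau-t|$ for all $\tau\in[a,b]$. Near $t$ this holds because $\dot\gamma(t)\ne0$. Away from $t$ it holds by injectivity and compactness. So $\gamma^{-1}(Q(x,r))$ lies in $I_r=[t-r/\varepsilon,\,t+r/\varepsilon]$. As $r\to0$, it follows that
$$
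\int_{Q(x,r)}|f-f(x)|\,d\sigma\le v(t)\int_{I_r}|f\circ\gamma-f(x)|+2\sup|f|\int_{I_r}|v-v(t)|=o(r). \tag{9}
$$

Let $y=x+hz$, and let $\gamma(\tau)$ be a point of $\Gamma$ nearest to $y$. Then $\delta(y)\le|hz|$ and $|\gamma(\tau)-x|\le2|hz|$, so $\tau-t=O(|h|)$. Therefore
$$
\delta(y)=|hz-(\tau-t)\dot\gamma(t)|+o(|h|)\ge|h|\operatorname{dist}(z,\mathbb R\dot\gamma(t))+o(|h|).
$$
Thus $\delta(y)$ is comparable to $|h|$ for small $h\neq0$, with constants depending on $t$ and $z$. Apply (7) with $c=f(x)$, and then use $\mu_k\le\sigma$ and (9):
$$
|F(y)-f(x)|\lesssim\frac1{\delta(y)}\int_{Q(x,(A+1)|hz|)}|f-f(x)|\,d\sigma\longrightarrow0 .
$$
This proves (8). We draw two conclusions from it.

*The function $F$ lies in $W^1_p$.* The points $\gamma(t)$ for which $t$ is not good or $\dot\gamma_2(t)=0$ form a $\sigma^1$-null set. By (1), almost every $1$-line misses this set and meets $\Gamma$ in finitely many points. On such a line $F$ is smooth off a finite set, and it is continuous by (8) with $z=(1,0)$. By (6) and Fubini's theorem, its derivative is integrable on almost every such line. So $F$ is absolutely continuous on almost every $1$-line. The same argument applies to $2$-lines.

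Since $F$ is bounded and compactly supported, (6) now gives $F\in W^1_p$. Its support lies in a square of fixed size, so integration along lines gives $\|F\|_{L_p}\lesssim\|\nabla F\|_{L_p}$. Hence $\|F\|_{W^1_p}\lesssim N(f)$.

*Its trace is $f$.* If $t$ is good and $x=\gamma(t)$, then (8) and bounded convergence give
$$
\frac1{h^2}\int_{Q(x,h)}|F-f(x)|=\int_{Q(0,1)}|F(x+hz)-f(x)|\,dz\longrightarrow0\qquad(h\downarrow0).
$$
So $\mathcal H^1$-almost every $x\in\Gamma$ is a Lebesgue point of $F$ with value $f(x)$. This proves (ii) for bounded $f$.

### Step 3. Truncation

For general $f$ with $N(f)<\infty$, let $g_n=\max(-n,\min(f,n))$. Both $g_n$ and $f-g_n$ have the form $\psi\circ f$, where $\psi$ is $1$-Lipschitz and $\psi(0)=0$. Since $|\psi\circ f-\psi(c)|\le|f-c|$, we have
$$
|\psi\circ f|\le|f|,\qquad(\psi\circ f)^\sharp_k\le f^\sharp_k .
$$
In particular, $N(g_n)\le N(f)$. For each fixed $k$, Lemma (a) gives
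$$
(f-g_n)^\sharp_k\le\kappa^{-1}8^k\|f-g_n\|_{L_1(\mu_0)}\longrightarrow0 .
$$
By dominated convergence, $N(f-g_n)\to0$.

The functional $N$ satisfies the triangle inequality and $E$ is linear. So Step 2, applied to the differences $g_n-g_{n'}$, shows that $(Eg_n)$ is a Cauchy sequence in $W^1_p$. Each average $(g_n)_\alpha$ tends to $f_\alpha$, so $Eg_n\to Ef$ pointwise off $\Gamma$. Hence $Ef\in W^1_p$, $Eg_n\to Ef$ in $W^1_p$, and $\|Ef\|_{W^1_p}\lesssim N(f)$.

Finally, $\operatorname{Tr}:W^1_p\to L_p(\mu_0)$ is continuous by (4). Therefore
$$
\operatorname{Tr}Ef=\lim_n\operatorname{Tr}Eg_n=\lim_n g_n=f\qquad\text{in }L_p(\mu_0).
$$
By Lemma (a), this equality holds $\mathcal H^1$-almost everywhere on $\Gamma$. This proves (ii).

The remaining assertions of the theorem follow from (i), (ii) and the definition of the quotient norm:
$$
C^{-1}N(f)\le\|f\|_{W^1_p|_\Gamma}\le\|Ef\|_{W^1_p}\le CN(f).\qquad\square
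$$
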